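\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=4.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\allowdisplaybreaks

\begin{document}
\title{In-Place Sorting Cannot Be Optimal in Both\\ Comparisons and Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With enough memory, $n$ elements can be sorted using $\log n!+o(n)$ comparisons and $\Oh(n)$ element moves. In-place algorithms have approached these bounds for decades, and recently $n\log n+\Oh(n)$ comparisons with $\Oh(n)$ moves were reached by a randomized algorithm. A gap linear in $n$ remained.

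We prove that this gap cannot be closed. For every constant $M\geq1$, an in-place algorithm that makes $Mn$ moves needs $\log n!+\Omega(n/M^5)$ comparisons. The bound holds on average, for randomized algorithms, with no restriction on the running time, and even with $n^{c/M}$ bits of working memory for some constant $c>0$.

Conversely, we give a randomized algorithm that uses $\Oh(1)$ words, $\Oh(Mn)$ moves and an expected number of $\log n!+\Oh(n\log M/M)+o(n)$ comparisons. Hence the optimal excess over $\log n!$ is $n/M^{\Theta(1)}$, and $\log n!+o(n)$ comparisons are attainable in place if and only if the number of moves per element tends to infinity.

\smallskip
\noindent\textbf{keywords:} in-place sorting, lower bounds, element moves, information theory
\end{abstract}

\section{Introduction}

A comparison-based sorting algorithm is judged by three resources: comparisons, element moves and extra memory. It needs $\log n!\approx n\log n-1.44n$ comparisons, even on average, and $\floor{3n/2}$ moves in the worst case \cite{MR96}. If memory is not an issue, the two bounds do not conflict. Sergeev \cite{Ser21} showed that $\log n!+o(n)$ comparisons suffice, and one can run his algorithm on indices and move the elements only at the end. The classical question is how much of this survives when the algorithm has to work in place.

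One line of research minimizes comparisons and accepts $\Theta(n\log n)$ moves. Reinhardt \cite{Rei92} obtained $n\log n-1.3n+\Oh(\log n)$ comparisons in the worst case. The QuickXsort scheme \cite{EWW20} partitions the array and uses one side as a buffer for sorting the other, which gives $n\log n-1.399n+o(n)$ comparisons on average and more with better base cases. Edelkamp and Wei\ss\ \cite{EW19} turned this scheme into a practical algorithm with at most $n\log n+1.59n+o(n)$ comparisons in the worst case.

A second line insists on $\Oh(n)$ moves. Munro and Raman \cite{MR92} asked whether all three resources can be optimal simultaneously. Franceschini and Geffert \cite{FG05} achieved this up to constant factors, with $2n\log n+o(n\log n)$ comparisons. Geffert and Gajdo\v{s} \cite{GG11} improved the count to $n\log n+\Oh(n\log\log n)$. Recently, Xu and Chick \cite{XC26} reached $n\log n+\Oh(n)$ comparisons with high probability. They also gave a deterministic algorithm with $n\log n+\Oh(n\log^{(t)}n)$ comparisons and $\Oh(tn)$ moves, where $\log^{(t)}$ is the $t$-fold logarithm.

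Much less is known about lower bounds. A trade-off between the three resources was conjectured for many years (see the account in \cite{FG05}), and Raman \cite{Ram91} proved one for a restricted family of algorithms. The result of \cite{FG05} rules out any trade-off in the order of growth. The time-space trade-offs for sorting \cite{BC82} need a read-only input, and the trade-off for implicit dictionaries \cite{BFMUW88} concerns individual searches and updates. To our knowledge, nothing excluded that the two lines of research meet in one in-place algorithm with $\log n!+o(n)$ comparisons and $\Oh(n)$ moves.

\smallskip
\paragraph{Contribution.}
We show that no such algorithm exists. There is a constant $c>0$ such that, for $1\leq M\leq(\log n)^{1/4}$ and large $n$, every algorithm with memory at most $n^{c/M}$ that makes at most $Mn$ moves on average needs at least
\[
\log n!+\frac{c\,n}{M^5}
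\]
comparisons on average (Theorem~\ref{thm:lower}). For constant $M$ this covers every usual meaning of ``in place'', from $\Oh(1)$ words to polylogarithmic space. The algorithm may be randomized and non-uniform, and all computation other than comparing and moving elements is free. So the conjectured trade-off does exist, and it appears in the linear term.

The lower bound has the right shape in both parameters. First, we present a randomized algorithm with $\Oh(1)$ words, $\Oh(Mn)$ moves and $\log n!+\Oh(n\log M/M)+o(n)$ expected comparisons (Theorem~\ref{thm:upper}). Thus a linear number of moves suffices to bring the coefficient of the linear term arbitrarily close to $-\log\ee$, which improves on the expected number of comparisons in \cite{XC26}. Second, about $n^{1/M}$ words allow $\Oh(Mn)$ moves together with $\log n!+o(n)$ comparisons (Theorem~\ref{thm:memory}). We do not determine the exact power of $M$.

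The idea behind the lower bound resembles Landauer's principle \cite{Lan61}: a machine with little memory has to forget what it has learned, and it wastes comparisons unless the forgotten outcomes are fully reflected in the arrangement of the elements. To add up this waste over the cells we adapt the pinning technique of Montanari \cite{Mon08} and of Raghavendra and Tan \cite{RT12}. The algorithm combines Samplesort \cite{FM70}, QuickXsort and the buffer elements of \cite{FG05} with a new device, \emph{blind stacks}, which accept an element without being read.

\smallskip
\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the model and states the two known algorithms that we use. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} describes the algorithms and summarizes the resulting trade-off.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary and $\ln$ for the natural logarithm. Entropy $H$ and mutual information $I$ are measured in bits; see \cite{CT06} for the chain rule and Pinsker's inequality. Elements are distinct and atomic, that is, they can only be compared and moved. Averages refer to a uniformly random input order and to the random bits of the algorithm.

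\subsection{The model}\label{sec:model}

An algorithm with \emph{memory} $w\geq1$ works on $n'\leq n+w$ cells. Initially the cells $1,\dots,n$ hold the input and the others hold blanks, which are never compared. At the end the cells $1,\dots,n$ must hold the input in sorted order. An \emph{operation} is either a comparison of the elements in two cells or a \emph{move}, which swaps the contents of two cells. Between operations the algorithm keeps a \emph{state} of $w$ bits. It may choose the next operation and the next state as arbitrary functions of $n$, the number of operations done so far, the state, the outcome of the operation, and fresh random bits. \emph{Time} $t$ is the moment after $t$ operations.

Counting assignments instead of swaps makes no difference. Consider an algorithm with $k$ extra cells that copies elements. Call one copy of each element its original. At most $k$ cells hold no original, so a table of $\Oh(k\log n)$ bits records what they duplicate, and comparisons can be redirected to the originals. An assignment that destroys an original must leave another copy of it behind, and we imitate it by swapping the original into the cell of that copy. Other assignments only change the table. At most $k$ further swaps are needed at the end.

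Our own algorithms run on a word RAM with $\Theta(\log n)$-bit words and a source of random indices. They use $\Oh(1)$ extra cells.

\subsection{Known algorithms}

The following results are used only in Section~\ref{sec:upper}.

\begin{lemma}[\cite{FG05}]\label{lem:FG}
An array of $n$ elements can be sorted with $\Oh(1)$ extra words and cells, $\Oh(n\log n)$ comparisons and time, and $\Oh(n)$ moves in the worst case.
\end{lemma}

\begin{lemma}[\cite{Ser21}]\label{lem:Ser}
There are decision trees that sort $k$ elements with $\log k!+o(k)$ comparisons in the worst case.
\end{lemma}

\section{The Lower Bound}\label{sec:lower}

We begin with an informal description. Cut the run into short windows. If few comparisons are wasted, the moves of a window are almost independent of all earlier outcomes, and also of the arrangement that the window leaves behind. Consider a cell that a given window touches only with small probability. By the second property, an element that arrives there looks like the usual content of the cell. By the first, so does the element that leaves. Such a cell therefore does not become more predictable. The remaining cells are so few that moving an element through them reveals only a small part of its rank. Yet in the end the content of every cell is predictable, so every element needs many moves.

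The main difficulty is that the comparisons of a window might single out a cell with unusual content. Sections~\ref{sec:locate} and~\ref{sec:guess} exclude this by using that the knowledge of the algorithm is a partial order.

\subsection{Parameters}\label{sec:param}

Until Theorem~\ref{thm:lower} we fix a deterministic algorithm with memory $w$ that makes at most $Mn$ moves on average, where $1\leq M\leq4(\log n)^{1/4}$. Let $\log n!+\Delta$ be its average number of comparisons. We may assume $\Delta\leq n$, so this number is at most $n\log n$. We set
\[
K=\ceil{DM},\quad \delta=\frac{\delta_0}{M^4},\quad \tau=\ee^{-K},\quad R=\floor{n^{1/(4K)}},\quad \Lambda=\floor{R^{1/8}},\quad q=\ceil{w\log n}.
\]
The large constant $D$ and the small constant $\delta_0$ are chosen at the very end. The constants in $\Oh$-terms do not depend on them, and $n$ is assumed to be large in terms of both. We also assume $w\leq n^{1/(80K)}$. Since $n^{1/K}=2^{\Omega((\log n)^{3/4}/D)}$, every fixed positive power of $n^{1/K}$ exceeds every fixed power of $\log n$ and of $1/\tau$. In particular,
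\begin{equation}\label{eq:param}
K/\tau^2\leq\sqrt\Lambda,\qquad Kq\log^2n\leq\sqrt\Lambda,\qquad 2q/\tau^2\leq\Lambda .
\end{equation}

We name the elements by their initial cells and give them independent uniform values $v(x)\in[0,1)$. For $0\leq i\leq K$, the \emph{bins of level $i$} are the intervals $[kR^{-i},(k+1)R^{-i})$ that make up $[0,1)$. The one containing $v(x)$ is $\beta_i(x)$. Sums over $\beta$ range over all bins of the levels $1,\dots,K$, so every value lies in exactly $K$ of these bins.

\subsection{Locating elements}\label{sec:locate}

A relation $x<y$ is \emph{known} at time $t$ if it follows by transitivity from the outcomes so far. The \emph{free range} of $x$ at time $t$ is the interval from the largest value known to be smaller than $v(x)$ (or $0$) to the smallest value known to be larger (or $1$).

For the analysis only, we declare some elements to be \emph{pivots}. Let $V$ be the list of their bins of level $K$. For $i\geq1$, an element $x$ is \emph{$i$-located} at time $t$ if $a<x<b$ is known for two pivots $a,b$ in the same bin of level $i$. Its \emph{level} $\ell(x,t)$ is the largest such $i\leq K$, or $0$ if there is none. Levels never decrease. The level of $x$, and its bins up to that level, are determined by $V$ and the outcomes up to time $t$.

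We call $x$ \emph{regular} if, for all $t$ and all $1\leq i\leq K$, its free range has length at least $R^{-i-1/2}$ whenever it is not $i$-located.

\begin{lemma}\label{lem:regular}
The pivots can be chosen such that $H(V)\leq n/\log^2n$ and the expected number of irregular elements is at most $n/\log n$.
\end{lemma}

\begin{proof}
Make each element a pivot independently with probability $\log^{-3}n$. Fix $x$ and $i$, and put $\theta=R^{-i-1/8}$, $\eta=R^{-3/8}$ and $r=\ceil{\log^4n}$. Let $N_t$ be the set of elements that are known to be larger than $x$ at time $t$ and have a value below $v(x)+\theta$. These sets grow with $t$ and do not depend on the pivots. Consider the following events, together with the mirror images of (b) and (c) for smaller elements.
\begin{enumerate}
\item[(a)] $v(x)$ is within distance $\theta$ of an endpoint of $\beta_i(x)$.
\item[(b)] Some $N_t$ has at least $r$ elements but contains no pivot.
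\item[(c)] $v(x)\leq1-\theta$, and some $N_t$ with $|N_t|<r$ contains a value of at most $v(x)+\eta\theta$.
\end{enumerate}
Suppose that none of them occurs and that $x$ is not $i$-located at time $t$. Then $N_t$ or its mirror image contains no pivot, and so it has fewer than $r$ elements. On that side the free range extends by at least $\eta\theta=R^{-i-1/2}$, as required.

Event (a) has probability at most $2R^{-1/8}$. For (b) it suffices to look at the first $N_t$ of size at least $r$, which gives a probability of at most $1/n$.

For (c), fix a set $N$ with $1\leq|N|<r$. Let $F_N\subseteq[0,1)^n$ be the set of inputs with $N_t=N$ for some $t$. Let $G_N\subseteq F_N$ consist of those where, in addition, $v(x)\leq1-\theta$ and the \emph{gap} $\min_{y\in N}v(y)-v(x)$ is at most $\eta\theta$. For $1-1/r\leq s\leq1$ let $\Psi_s$ be the affine map that replaces $v(y)$ by
\[
(1-s)(v(x)+\theta)+s\,v(y)\qquad\text{for all }y\in N.
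\]
Its determinant is $s^{|N|}\geq1/\ee$.

Let $v\in G_N$ and $N_t=N$. The map $\Psi_s$ keeps the order within $N$ and only increases the values in $N$, which stay below $v(x)+\theta$. An element outside $N$ that is known to be larger than some $y\in N$ is also known to be larger than $x$, so its value is at least $v(x)+\theta$. Hence all outcomes up to time $t$ are unchanged, and $\Psi_s(G_N)\subseteq F_N$. For $s=1-2k\eta$, the new gap lies in $[2k\eta\theta,(2k+1)\eta\theta]$. The images for the integers $0\leq k\leq1/(2r\eta)$ are therefore disjoint, and we get $\Pr[G_N]\leq2\ee r\eta\Pr[F_N]$. Every input lies in fewer than $r$ of the sets $F_N$, because the $N_t$ form a chain. So (c) has probability at most $2\ee r^2\eta$.

Summing over $i$, an element is irregular with probability $\Oh(KR^{-1/8})\leq1/(3\log n)$. By Markov's inequality, some choice of at most $3n/\log^3n$ pivots gives at most $n/\log n$ irregular elements in expectation. Each pivot contributes at most $K\log R\leq\frac14\log n$ bits to $H(V)$.
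\end{proof}

From now on the pivots are fixed as in Lemma~\ref{lem:regular}.

\subsection{Windows and the digest}\label{sec:digest}

We cut the run into \emph{windows} $1,\dots,J$ of $q$ operations each. Here $J$ is large enough for all inputs, and windows after termination are empty. \emph{Boundary} $j$ is the time $(j-1)q$ at which window $j$ starts, and $S_j$ is the state at that time. Let $T_j$ be the sequence of outcomes in window $j$, and $T=(T_1,\dots,T_J)$. Since $T$ and the input order determine each other, $H(T)=\log n!$.

Window $j$ takes the content of each cell $c$ to a cell $\sigma_j(c)$. The permutation $\sigma_j$ and the state $S_{j+1}$ are functions of $S_j$ and $T_j$. If $\sigma_j(c)\neq c$, we say that $c$ is \emph{touched} and that its content is \emph{moved} in window $j$. A window touches at most $2q$ cells. The expected number of touched cells, summed over all windows, is at most $2Mn$.

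Given sets of cells $Q_1,\dots,Q_J$, let $A_j$ consist of $S_{j+1}$ and the restriction of $\sigma_j$ to $Q_j$. We call $A=(A_1,\dots,A_J)$ the \emph{digest} of the run. We compare window $j$ with its past $Y_j^-=(V,T_{<j})$ and with its result $Y_j^+$, which lists for every cell the level-$K$ bin of its content (or a blank) at boundary $j+1$.

\begin{lemma}\label{lem:info}
For all sets $Q_j$ and both signs, $\sum_jI(T_j;Y_j^\pm\mid A)\leq\Delta+H(V)$.
\end{lemma}

\begin{proof}
Given $S_j$, the possible values of $T_j$ form a prefix code. Moreover, $A_j$ is a function of $A_{<j}$ and $T_j$. Thus
\[
H(T_j\mid A)\leq H(T_j\mid A_{\leq j})=H(T_j\mid A_{<j})-H(A_j\mid A_{<j})\leq\E|T_j|-H(A_j\mid A_{<j}).
\]
Summing gives $\sum_jH(T_j\mid A)\leq\log n!+\Delta-H(A)=H(T\mid A)+\Delta$. By the chain rule, applied in either direction,
\[
\sum_jI(T_j;T_{<j}\mid A)=\sum_jI(T_j;T_{>j}\mid A)=\sum_jH(T_j\mid A)-H(T\mid A)\leq\Delta .
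\]
The claim for $Y_j^-$ follows, since $\sum_jI(T_j;V\mid A,T_{<j})\leq H(V)$. For $Y_j^+$, note that $S_{j+1}$ and $T_{>j}$ determine all remaining moves, and that these moves sort the array. So $Y_j^+$ is a function of $A$, $T_{>j}$ and the sorted list of values. This list is independent of $(T,A)$, and hence $I(T_j;Y_j^+\mid A)\leq I(T_j;T_{>j}\mid A)$.
\end{proof}

A single wasted bit can be correlated with many moves, for example when a whole block is moved. The sets $Q_j$ serve to reveal such collective moves, so that the waste can be accounted for cell by cell. Let $d_j^\pm(c)$ be the $\ell_1$-distance between the distribution of $Y_j^\pm$ given $(A,\sigma_j(c))$ and its distribution given $A$. We define
\[
\mathcal E^\pm=\E\sum_j\;\sum_{c:\,\sigma_j(c)\neq c}d_j^\pm(c).
\]

\begin{lemma}\label{lem:pin}
The sets $Q_j$ can be chosen such that
\[
H(A)=\Oh(n+\delta Mn\log n)\qquad\text{and}\qquad\mathcal E^\pm=\Oh\Bigl(\sqrt{Mn(\Delta+H(V))/\delta}\Bigr).
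\]
\end{lemma}

\begin{proof}
Let $L=\ceil{\delta n'}$. Independently for each $j$, take a random ordering $c_1,\dots,c_{n'}$ of the cells and a number $k_j\in\{0,\dots,L-1\}$ with $\Pr[k_j\leq k]=((k+1)/L)^2$. Put $Q_j=\{c_1,\dots,c_{k_j}\}$. By Markov's inequality, it suffices to prove the three bounds in expectation over this choice.

The digest can be encoded with $\Oh(w)$ bits for each non-empty window and $\Oh(\log n)$ bits for each touched cell in $Q_j$. There are $\Oh(n\log n/q)$ non-empty windows on average, and a cell belongs to $Q_j$ with probability at most $\delta$. This gives the bound on $H(A)$.

Now fix $j$ and a sign, and write $Y=Y_j^\pm$. Let $A^{(k)}$ be the digest obtained for $k_j=k$. Let $a_k$ be the expectation of $I(\sigma_j(c_{k+1});Y\mid A^{(k)})$ over the ordering and the other windows' sets, and let $I_j$ be the expectation of $I(T_j;Y\mid A)$. Revealing $\sigma_j(c_{k_j+1}),\dots,\sigma_j(c_L)$ one at a time, the chain rule yields
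\[
I_j\geq\sum_{k<L}\Pr[k_j\leq k]\,a_k=\sum_{k<L}\Bigl(\frac{k+1}L\Bigr)^2a_k .
\]
Given $k_j=k$, the sum $\sum_cI(\sigma_j(c);Y\mid A)$ has expectation $(n'-k)a_k$. Indeed, the cells in $Q_j$ contribute nothing, and $c_{k+1}$ is uniform among the others.

Let $u_j$ be the expected number of cells touched in window $j$. Pinsker's inequality gives $\E[d_j^\pm(c)^2]\leq2I(\sigma_j(c);Y\mid A)$. By Cauchy--Schwarz, window $j$ thus contributes at most $\sqrt{2u_jn'a_k}$ to $\mathcal E^\pm$ when $k_j=k$. As $\Pr[k_j=k]\leq2(k+1)/L^2$, its expected contribution is at most
\[
\sqrt{2u_jn'}\cdot\frac2L\sum_{k<L}\frac{k+1}L\sqrt{a_k}\;\leq\;\sqrt{2u_jn'}\cdot\frac2L\sqrt{LI_j}\;\leq\;\sqrt{8u_jI_j/\delta}.
\]
Finally, we sum over $j$ using Cauchy--Schwarz, $\sum_ju_j\leq2Mn$ and Lemma~\ref{lem:info}.
\end{proof}

From now on the sets $Q_j$ are fixed as in Lemma~\ref{lem:pin}.

\subsection{Guessing bins}\label{sec:guess}

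The digest depends on the whole run, so it might tell us the bin of an element long before the algorithm has located it. We show that this happens for few elements.

A \emph{guess} at time $t$ consists of an element $x$ and a list of at most $\Lambda$ bins, all of level at least $\ell(x,t)+2$. It is \emph{correct} if one of them contains $v(x)$. A \emph{strategy} makes finitely many guesses at each time $t$, based only on $A$, $V$ and the outcomes up to time $t$.

\begin{lemma}\label{lem:guess}
There is some $\gamma=\Oh(\delta MK+K/\log n)$ with the following property. If a strategy makes at most $\sqrt\Lambda\,n$ guesses in expectation, then the expected number of elements with a correct guess is at most $\gamma n$.
\end{lemma}

\begin{proof}
Replacing bins by the bins that contain them, we may assume that all guessed bins have level exactly $\ell(x,t)+2$. In expectation, at most $n/\sqrt\Lambda$ elements receive more than $\Lambda$ guesses, and at most $n/\log n$ are irregular. So it suffices to bound $\E X$, where $X$ is the number of regular elements with a correct guess among their first $\Lambda$ guesses.

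Fix a value $\alpha$ of $(A,V)$, a set $W$ of $z$ elements, and for each $x\in W$ an index $k_x\leq\Lambda$. The $k_x$-th guess about $x$ is called its \emph{designated} guess. Let $G\subseteq[0,1)^n$ be the set of inputs for which $(A,V)=\alpha$, all $x\in W$ are regular, and all designated guesses are made and correct. We claim that
\begin{equation}\label{eq:volume}
\Pr[G]\leq\bigl(4\Lambda/\sqrt R\bigr)^z .
\end{equation}

Let $v\in G$ and $x\in W$, and let $\ell$ be the level of $x$ at its designated guess. At that time the free range of $x$ has length at least $R^{-\ell-3/2}$. We shift $v(x)$ towards the farther end of this range by $s_xR^{-\ell-2}$, for an arbitrary integer $0\leq s_x<\sqrt R/4$. This is less than half the distance to that end. Shifting all $x\in W$ simultaneously gives an input $v'$. Let $\iota_x\leq\Lambda$ be the position of the bin containing $v(x)$ in the designated list.

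The map $(v,s)\mapsto(v',\iota)$ is injective, because it can be inverted as follows. Run the algorithm on $v'$, together with the strategy for $\alpha$. When the designated guess about $x$ is made, reset the value of $x$ to the unique point of the bin number $\iota_x$ that is congruent to $v'(x)$ modulo the width of this bin. By induction, all outcomes are the same as for $v$, and every reset restores $v(x)$. Indeed, suppose that $x$ is compared with $y$ while $x$ is still shifted. Then this comparison precedes the designated guess about $x$, so $v(y)$ is not in the interior of the free range used for the shift. Hence $x$ has moved towards $y$ by less than $|v(x)-v(y)|/2$. The same holds for $y$, so their order is unchanged.

For each $s$, the map is a translation on each of finitely many pieces of $G$. Comparing volumes gives $\Pr[G]\,(\sqrt R/4)^z\leq\Lambda^z$, which is \eqref{eq:volume}.

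Summing over $W$ and the indices, we get $\Pr[(A,V)=\alpha,\ X=z]\leq2^n(4\Lambda^2/\sqrt R)^z\leq2^nR^{-z/5}$. Therefore
\[
\tfrac15\,\E X\cdot\log R-n\;\leq\;H(A,V,X)\;\leq\;H(A)+H(V)+\log(n+1).
\]
The lemma follows from Lemma~\ref{lem:pin} and $\log R=\Theta((\log n)/K)$.
\end{proof}

We need some more notation. Let $\ell_j(x)$ be the level of $x$ at boundary $j$, and define
\begin{align*}
\pi_j(x,\beta)&=\Pr[\,v(x)\in\beta\mid A,V,T_{<j}\,],\\
\mu_j(c,\beta)&=\Pr[\,\text{at boundary $j$, cell $c$ holds an element with value in $\beta$}\mid A\,],\\
p_j(c,c')&=\Pr[\,\sigma_j(c)=c'\mid A\,],\qquad p_j(c)=\Pr[\,\sigma_j(c)\neq c\mid A\,].
\end{align*}
Note that $\pi_j(x,\beta)$ is a martingale in $j$ and that $\E\sum_{j,c}p_j(c)\leq2Mn$.

The pair $(x,\beta)$ is \emph{flagged} from the first boundary $j$ with $\pi_j(x,\beta)\geq\tau^2$ onwards. It is \emph{premature} if, at this first boundary, the level of $\beta$ is at least $\ell_j(x)+2$.

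A cell is \emph{busy} in window $j$ if $p_j(c)>\tau$. Let $Z_j$ be the set of bins $\beta$ with $\mu_{j+1}(c,\beta)>\tau$ for some busy cell $c$. This set is a function of $A$. There are at most $2q/\tau$ busy cells, so $Z_j$ contains at most $2q/\tau^2\leq\Lambda$ bins of each level. A triple $(j,x,i)$ is an \emph{extraction} if $x$ is moved in window $j$, $\beta_i(x)\in Z_j$, and $\ell_j(x)<i-1\leq\ell_{j+1}(x)$.

\begin{lemma}\label{lem:rare}
The expected number $\Gamma$ of premature pairs $(x,\beta)$ with $v(x)\in\beta$ is at most $\gamma Kn$. The expected number of extractions is at most $(\gamma+2/\log n)Kn$.
\end{lemma}

\begin{proof}
For the first claim, guess $\beta$ for $x$ whenever a premature pair $(x,\beta)$ becomes flagged. At that moment the guess is correct with conditional probability at least $\tau^2$. An element lies in only $K$ bins, so the expected number of guesses is at most $Kn/\tau^2$. By \eqref{eq:param}, Lemma~\ref{lem:guess} applies, and each element accounts for at most $K$ of the pairs counted by $\Gamma$.

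For the second claim let $\rho=1/(q\log^2n)$. Call an outcome of a comparison \emph{likely} if its probability given $A$, $V$ and the earlier outcomes is at least $\rho$. In expectation at most $\rho n\log n$ unlikely outcomes occur. The windows containing them account for at most $2qK\rho n\log n=2Kn/\log n$ extractions.

For the other extractions we use the following strategy. Just before a comparison in window $j$, consider every $x$ and $i\leq K$ such that $x$ has level less than $i-1$ and some likely outcome would raise it to at least $i-1$. For each such pair, guess the bins of level $i$ in $Z_j$. The level of $x$ passes $i-1$ only once, and after each guess it does so with probability at least $\rho$. So the expected number of guesses is at most $Kn/\rho$, and Lemma~\ref{lem:guess} applies by \eqref{eq:param}. Every remaining extraction yields a correct guess, and an element takes part in at most $K$ extractions.
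\end{proof}

\subsection{Flows between cells}\label{sec:flow}

We can now show that the destination of an element is almost independent of its value, as far as flagged bins are concerned. Let $B_j(c,\beta)$ be the event that, at boundary $j$, cell $c$ holds an element $x$ such that $v(x)\in\beta$ and $(x,\beta)$ is flagged. Put
\[
b_j(c,\beta)=\Pr[B_j(c,\beta)\mid A],\qquad f_j(c,c',\beta)=\Pr[B_j(c,\beta),\ \sigma_j(c)=c'\mid A].
\]
Pairs that are not flagged have $\pi_j<\tau^2$, and therefore
\begin{equation}\label{eq:b}
\mu_j(c,\beta)-\tau^2\leq b_j(c,\beta)\leq\mu_j(c,\beta).
\end{equation}

\begin{lemma}\label{lem:flow}
We have
\[
\mathcal F:=\E\sum_j\sum_{c\neq c'}\sum_\beta\bigl|f_j(c,c',\beta)-p_j(c,c')\,b_j(c,\beta)\bigr|\;\leq\;K\mathcal E^-+4Mn+4Kn\sqrt{MK\gamma}.
\]
\end{lemma}

\begin{proof}
Let $x$ be the content of $c$ at boundary $j$. Let $\chi_\beta$ indicate that $x$ is an element and that $(x,\beta)$ is flagged at this boundary. Then
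\[
f_j(c,c',\beta)=\E[\one_{\sigma_j(c)=c'}\,\chi_\beta\,\pi_{j+1}(x,\beta)\mid A],\qquad b_j(c,\beta)=\E[\chi_\beta\,\pi_j(x,\beta)\mid A].
\]
The numbers $\chi_\beta\pi_j(x,\beta)$ are non-negative functions of $A$ and $Y_j^-$ whose sum over $\beta$ is at most $K$. Hence, with $\pi_j$ in place of $\pi_{j+1}$ in the first formula, the sum $\mathcal F$ would be at most $K\mathcal E^-$. The cost of this replacement is at most
\[
\E\sum_j\;\sum_{x\text{ moved in window }j}\;\sum_{\beta:\,(x,\beta)\text{ flagged at }j}|\pi_{j+1}(x,\beta)-\pi_j(x,\beta)| .
\]
For bins of level at most $\ell_j(x)$, we already have $\pi_j\in\{0,1\}$, so they contribute nothing. The bins of level $\ell_j(x)+1$ contribute at most $2$ per moved element, which is at most $4Mn$ in total. All other pairs in the sum are premature.

Taylor's formula gives $(y-z)^2/(y+z)\leq2(y\ln(y/z)-y+z)$ for $y\geq0$ and $z>0$. Let $j^*$ be the boundary at which a pair becomes flagged, and condition on the information available there. By the martingale property, with $0/0=0$,
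\[
\E\sum_{j\geq j^*}\frac{(\pi_{j+1}-\pi_j)^2}{\pi_{j+1}+\pi_j}\leq2\,\E[\pi_{J+1}\ln\pi_{J+1}-\pi_{j^*}\ln\pi_{j^*}]\leq4K\pi_{j^*},
\]
where we used $\pi_{j^*}\geq\tau^2=\ee^{-2K}$. The expected sum of $\pi_{j^*}$ over all premature pairs is exactly $\Gamma$. On the other hand, the expected sum of $\pi_{j+1}+\pi_j$ over all windows, moved elements and bins is at most $4KMn$. By Cauchy--Schwarz and Lemma~\ref{lem:rare}, the premature pairs contribute at most $\sqrt{4KMn\cdot4K\Gamma}\leq4Kn\sqrt{MK\gamma}$.
\end{proof}

\subsection{The potential}\label{sec:potential}

We measure how well the position of an element predicts its value. Let $g(\mu)=\max\{0,\,1+(\ln\mu)/K\}$ for $\mu\in[0,1]$. This function vanishes for $\mu\leq\tau$ and increases to $g(1)=1$. Moreover, $\mu\mapsto\mu g(\mu)$ is $2$-Lipschitz, and
\begin{equation}\label{eq:g}
\mu\,\bigl(g(\mu')-g(\mu)\bigr)\leq(\mu'-\mu)/K\qquad\text{for }\mu\leq\mu',
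\end{equation}
because $\ln(\mu'/\mu)\leq\mu'/\mu-1$. With $c_j(x)$ denoting the cell of $x$ at boundary $j$, we define
\[
\Phi_j=\sum_x\sum_{i=1}^Kg\bigl(\mu_j(c_j(x),\beta_i(x))\bigr).
\]
We will use repeatedly that a cell has at most $K/\tau$ bins with $\mu_j(c,\beta)>\tau$, and that $\tau K\leq1$.

\smallskip
\paragraph{Start and end.}
At boundary $1$ all levels are $0$, so every flagged pair with a bin of level at least $2$ is premature. Flagged pairs therefore contribute at most $n+\Gamma$ to $\E\Phi_1$. The other pairs contribute at most $\tau^2\cdot K/\tau\leq1$ per element. Thus $\E\Phi_1\leq2n+\Gamma$.

At the end, cell $c$ holds the $c$-th smallest value. This value is independent of $A$ and has mean $c/(n+1)$ and variance at most $1/n$. All bins have width at least $n^{-1/4}$. So for all but $o(n)$ cells the mean is at distance at least $n^{-1/3}$ from all endpoints of bins. By Chebyshev's inequality, the value then lies in the same bins as its mean with probability $1-o(1)$. Thus $\E\Phi_{J+1}\geq Kn/2$.

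It remains to bound $\sum_j\E[\Phi_{j+1}-\Phi_j]$. We split the terms $(x,i)$ of each difference into three groups. Let $\inn_j(c,\beta)$ and $\out_j(c,\beta)$ be the probabilities, given $A$, that $c$ is touched in window $j$ and that its new (resp.\ old) content has a value in $\beta$. Each of them sums to at most $Kp_j(c)$ over $\beta$. We omit the arguments $(c,\beta)$ when they are clear. The probability that $c$ is untouched and holds a value in $\beta$ is
\begin{equation}\label{eq:stay}
h=\mu_j-\out_j=\mu_{j+1}-\inn_j .
\end{equation}

\smallskip
\paragraph{Elements that are not moved.}
Given $A$, the pair $(c,\beta)$ contributes
\[
h\,\bigl(g(\mu_{j+1})-g(\mu_j)\bigr)\leq h\,\bigl(g(\mu_{j+1})-g(h)\bigr)\leq\inn_j/K
\]
by \eqref{eq:g} and \eqref{eq:stay}. The total for this group is at most $2Mn$.

\smallskip
\paragraph{Moved elements with $\beta_i(x)\notin Z_j$.}
We sort these terms by cells instead of elements. Given $A$, they contribute
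\[
\sum_c\sum_{\beta\notin Z_j}\bigl(g(\mu_{j+1})\,\inn_j-g(\mu_j)\,\out_j\bigr).
\]
For a busy cell we have $g(\mu_{j+1})=0$ by the definition of $Z_j$, so it contributes nothing positive. Now let $p_j(c)\leq\tau$.

The new content of $c$ is described by $Y_j^+$. Hence replacing $\inn_j$ by $p_j(c)\mu_{j+1}$ costs at most $K\mathcal E^+$ in total. Further, $\out_j\geq\sum_{c'\neq c}f_j(c,c',\beta)$, so replacing $\out_j$ by $p_j(c)b_j$ costs at most $\mathcal F$ in total. By \eqref{eq:b} and \eqref{eq:stay}, what remains for the cell $c$ is at most
\begin{align*}
p_j(c)\sum_{\beta\notin Z_j}\bigl(\mu_{j+1}g(\mu_{j+1})-\mu_jg(\mu_j)+\tau^2g(\mu_j)\bigr)
&\leq p_j(c)\Bigl(2\sum_\beta|\inn_j-\out_j|+\tau K\Bigr)\\
&\leq p_j(c)\bigl(4Kp_j(c)+\tau K\bigr)\leq5p_j(c).
\end{align*}
The total for this group is at most $10Mn+K\mathcal E^++\mathcal F$.

\smallskip
\paragraph{Moved elements with $\beta_i(x)\in Z_j$.}
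We distinguish when the pair $(x,\beta_i(x))$ becomes flagged.
\begin{itemize}
\item \emph{It is flagged at boundary $j$.} Given $A$, these terms contribute at most
\[
\sum_{c\neq c'}\sum_\beta f_j(c,c',\beta)\,\max\bigl\{0,\;g(\mu_{j+1}(c',\beta))-g(\mu_j(c,\beta))\bigr\}.
\]
At a total cost of $\mathcal F$ we replace $f_j(c,c',\beta)$ by $p_j(c,c')b_j(c,\beta)\leq p_j(c,c')\mu_j(c,\beta)$. By \eqref{eq:g}, the sum over $\beta$ is then at most $p_j(c,c')\sum_\beta\mu_{j+1}(c',\beta)/K\leq p_j(c,c')$. The total is at most $2Mn+\mathcal F$.

\item \emph{It is not flagged at boundary $j+1$.} The term is at most $1$, and it is positive only if $\beta_i(x)$ is one of the at most $K/\tau$ bins with $\mu_{j+1}(c_{j+1}(x),\beta)>\tau$. Given $A$, $V$ and $T_{\leq j}$, each such bin that is not flagged for $x$ contains $v(x)$ with probability less than $\tau^2$. This gives at most $\tau K\leq1$ per moved element, and at most $2Mn$ in total.

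\item \emph{It becomes flagged at boundary $j+1$.} Again the term is at most $1$. We have $\ell_j(x)\leq i-1$, since otherwise $\pi_j(x,\beta_i(x))=1$. The case $\ell_j(x)=i-1$ occurs for one $i$ per moved element. If $\ell_j(x)<i-1$, then either $\ell_{j+1}(x)<i-1$ and the pair is premature, or $(j,x,i)$ is an extraction. By Lemma~\ref{lem:rare}, the total is at most $2Mn+(2\gamma+2/\log n)Kn$.
\end{itemize}

\smallskip
\paragraph{Adding up.}
We combine all bounds with Lemmas~\ref{lem:rare} and~\ref{lem:flow}, divide by $Kn$, and obtain
\[
\frac12\;\leq\;\Oh\Bigl(\frac MK\Bigr)+\Oh\Bigl(\gamma+\sqrt{MK\gamma}+\frac1{\log n}\Bigr)+\frac{\mathcal E^++2\mathcal E^-}n .
\]
First we choose $D$ so large that the first term is at most $1/10$. Next, observe that
\[
MK\gamma=\Oh(\delta M^2K^2+MK^2/\log n)=\Oh(\delta_0D^2)+o(1).
\]
So we can choose $\delta_0$ such that the second term is at most $1/10$ as well. It follows that $\mathcal E^++2\mathcal E^-\geq3n/10$. By Lemma~\ref{lem:pin}, this forces $\Delta+H(V)=\Omega(\delta n/M)$. Since $H(V)\leq n/\log^2n=o(n/M^5)$, we conclude that $\Delta=\Omega(n/M^5)$.

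Finally, consider a randomized algorithm with at most $Mn$ moves on average. Fixing the random bits for each operation yields a deterministic algorithm with the same memory. With probability at least $1/2$ this algorithm makes at most $2Mn$ moves on average, and our bound applies with $2M$ in place of $M$. In all other cases it still needs $\log n!$ comparisons on average. We have shown:

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all $1\leq M\leq(\log n)^{1/4}$. Every deterministic or randomized sorting algorithm with memory at most $n^{c/M}$ that makes at most $Mn$ moves on average makes at least $\log n!+cn/M^5$ comparisons on average.
\end{theorem}

The same bound then holds for the worst case. By Section~\ref{sec:model}, it also holds, with a smaller $c$, if moves are assignments.

\section{Approaching the Lower Bound}\label{sec:upper}

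We now show that the excess over $\log n!$ does decrease polynomially with the number of moves per element. As in QuickXsort, \emph{buffer elements} are input elements whose order is irrelevant for the moment. Their cells serve as workspace, and all transfers are swaps.

\subsection{Sorting with a buffer}

Let $k=\ceil{(\log\log n)^{1/3}}$. Optimal decision trees for sorting up to $2k$ elements take $2^{\Oh(k\log k)}=o(\log n)$ bits altogether. We find them once, by exhaustive search in $n^{o(1)}$ time and $\Oh(1)$ words. The next lemma uses them as base cases for the multiway Mergesort of \cite{KP99}. Here $o(z)$ stands for $z$ times a function of $n$ that tends to $0$.

\begin{lemma}\label{lem:small}
Let $k\leq z\leq n$ and $a\geq1$. Given $z$ buffer elements, $z$ elements can be sorted with $z\log(z/\ee)+o(z)$ comparisons, $\Oh(z+z(\log z)/a)$ moves, $\Oh(z\log z)$ time and $\Oh(2^a\log z+\log n)$ bits.
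\end{lemma}

\begin{proof}
Choose $d$ with $k\leq z/2^d<2k$ and split the elements into $2^d$ blocks whose sizes differ by at most one. Sort each block by running its decision tree without moving anything and then permuting the block along its cycles. This takes $\Oh(z)$ moves and, by Lemma~\ref{lem:Ser}, at most $z(\log(z/\ee)-d)+o(z)$ comparisons.

Then merge the blocks in $\ceil{d/a}$ passes between the array and the buffer. A pass merges $2^a$ runs at a time (the last one possibly a smaller power of two), using a selection tree of indices. An inner node of such a tree makes at most one comparison for each element that passes through it. Every element passes through $d$ inner nodes in total, so merging costs at most $dz$ comparisons.
\end{proof}

\subsection{Distribution with blind stacks}\label{sec:blind}

The algorithm has an integer parameter $2\leq M\leq\log n$ and works in rounds. A round starts with $N>n/\log^2n$ unsorted elements and sorts roughly the smaller half of them. In some unlikely cases it \emph{aborts}, which means that the whole array is sorted by Lemma~\ref{lem:FG}.

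\smallskip
\paragraph{Splitters.}
Let $m$ be the power of two for which $b=N/(8m)$ lies in $(\frac12\log^4n,\log^4n]$, and let $s=\ceil{\log^2n}$. We draw a random sample of $8ms-1=\Oh(N/\log^2n)$ elements and sort it by Lemma~\ref{lem:FG}. Every $s$-th sample element is a \emph{splitter}, which defines $8m$ \emph{buckets}.

We partition the non-sample elements around the middle splitter $p$. The elements above $p$ form the buffer, and they can be recognized by one comparison with $p$. Two more levels of partitioning split the elements below $p$ into four \emph{pieces} of $m$ buckets each.

We abort unless every piece has $N/8\pm2N/\log^2n$ elements. We call the round \emph{good} if it passes this test and no bucket has more than $(1+(\log n)^{-1/4})b$ elements. An oversized bucket yields an interval of that many ranks with at most $s$ sample elements. By Chernoff bounds for sampling without replacement, a fixed interval has this property with probability $\exp(-\Omega((\log n)^{3/2}))$. The test fails with even smaller probability. So a round is good with probability at least $1-n^{-2}$.

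\smallskip
\paragraph{Layout.}
The pieces are processed in two pairs. Let $U$ and $U'$ be adjacent pieces, separated by the splitter $p'$. Each of their $2m$ buckets gets an \emph{archive} inside the buffer, consisting of $\floor{1.5b/(M+1)}$ \emph{slots} of $M+1$ cells. The archives occupy at most $3N/8$ cells, which leaves room for a work area of $\ceil{3b}$ cells.

Each bucket also gets a \emph{stack} of $M$ cells. The stacks for the buckets of $U$ are the first $Mm$ cells of $U'$, and vice versa. One more cell of $U$ is the \emph{hand}. The remaining cells of each piece form its \emph{queue}. We maintain the following invariant: \emph{the stack of a bucket holds some elements of this bucket, followed by unprocessed elements of the other piece.}

\smallskip
\paragraph{The main loop.}
Let $h=\ceil{\log M}$, and suppose that the hand holds an unprocessed element of $U$. The other case is symmetric.
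\begin{enumerate}
\item Find the bucket $\beta$ of this element by binary search, with $\log m$ comparisons.
\item \emph{Push} the element: put it at the front of the stack of $\beta$, shift the stack by one cell, and take the element $y$ that drops out into the hand. This needs $M$ moves and no comparison. Either $y$ is an unprocessed element of $U'$, or the stack has \emph{overflowed}. In the latter case the hand and the stack hold $M+1$ elements of $\beta$.
\item Start the binary search for $y$ among the splitters of $U'$. If its first $h$ comparisons all lead towards $p'$, compare $y$ with $p'$. An overflow always triggers this test and is detected by it. If there was no overflow, continue the search as Step~1 for $y$.
\item After an overflow, \emph{flush} the stack. Probe random slots in the archive of $\beta$ until one is found whose first cell holds a buffer element; abort after $s$ failed probes. Swap the hand and the stack with this slot. Then swap them with the next $M+1$ elements in the queue of $U'$, and go to Step~1.
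\end{enumerate}
The loop stops when a flush is due but the queue has fewer than $M+1$ elements left. The point of the construction is that the height of a stack is never read. The comparisons that rule out an overflow are needed anyway to distribute $y$.

\begin{lemma}\label{lem:distribute}
If the loop does not abort, it makes $\Oh(MN)$ moves and archives all but $\Oh(N/\log^2n)$ elements of $U\cup U'$. In a good round it aborts with probability at most $n^{-2}$, and its expected number of comparisons is at most $|U\cup U'|\log m+\Oh(N\log M/M)$.
\end{lemma}

\begin{proof}
Every element is pushed at most once and flushed at most once, which bounds the moves. Pushes alternate between $U$ and $U'$, and at most $Mm+1$ pushed elements of each piece are not archived. So the numbers of archived elements of $U$ and of $U'$ differ by $\Oh(Mm)$. Archiving $M+1$ elements of one piece consumes $M+1$ elements from the queue of the other. When a queue runs out, both pieces therefore have at least $\min\{|U|,|U'|\}-\Oh(Mm)$ archived elements. Since $Mm=\Oh(N/\log^3n)$, the first claim follows.

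In a good round at most three quarters of the slots of any archive are ever full. So a flush takes at most four probes in expectation, and it aborts with probability at most $(3/4)^s$. There are at most $N/M$ overflows, and each costs $h+1$ comparisons in Step~3. An unprocessed element triggers the test of Step~3 only if it lies in one of the $m/2^h$ buckets of its piece that are closest to $p'$. There are $\Oh(N/M)$ such elements. All remaining comparisons belong to Step~1, which is executed at most once per element.
\end{proof}

\subsection{The complete algorithm}

After the loop, the elements of $U\cup U'$ that were not archived are called \emph{leftovers}. They occupy $\Oh(1)$ intervals, and all other cells of the two pieces hold buffer elements. We gather the leftovers at the front of these cells and then treat the buckets in increasing order. For each bucket we test every slot with one comparison and swap the full slots into the work area. There we sort the $z\leq1.5b$ elements, and we swap them to the next free cells behind the leftovers.

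For the sorting we use Lemma~\ref{lem:small} with $a=\ceil{\frac12\log\log n}$, or a single decision tree if $z<k$. This needs $\Oh(1)$ words and $\Oh(z)$ moves. In a good round it takes $z\log(b/\ee)+o(b)$ comparisons.

When both pairs are done, $\Oh(1)$ rotations arrange the $N$ elements into three parts:
\begin{enumerate}
\item all leftovers and the sample elements up to $p$;
\item one sorted run;
\item the $N'=(1/2+o(1))N$ elements above $p$.
\end{enumerate}
The first part has $\Oh(N/\log^2n)$ elements. We sort it by Lemma~\ref{lem:FG}, swap it into the third part, and merge it back with the run, finding the position of each of its elements by binary search. This costs $o(N)$ comparisons and $\Oh(N)$ moves. The next round works on the third part. As soon as $N\leq n/\log^2n$, we finish with Lemma~\ref{lem:FG} and $o(n)$ comparisons.

In a good round, an element above $p$ takes part in one partitioning step. An element below $p$ takes part in three, followed by the distribution and the sorting of its bucket. Testing the slots costs $\Oh(N/M)$ comparisons. So, up to $\Oh(N\log M/M)+o(N)$, the expected number of comparisons is at most
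\begin{equation}\label{eq:round}
\begin{split}
(N-N')\bigl(3+\log m+\log(b/\ee)\bigr)+N'&=(N-N')\log(N/\ee)+N'\\
&\leq N\log(N/\ee)-N'\log(N'/\ee)+o(N).
\end{split}
\end{equation}
This telescopes to at most $n\log(n/\ee)\leq\log n!$, and the sizes $N$ of all rounds add up to $\Oh(n)$. Aborts and rounds that are not good occur with probability $\Oh(n^{-2}\log n)$ and cost $\Oh(n\log^2n)$ time, so they do not affect the expectation. This establishes:

\begin{theorem}\label{thm:upper}
For every integer $2\leq M\leq\log n$, any $n$ distinct elements can be sorted by a randomized algorithm with $\Oh(1)$ extra words and cells, $\Oh(Mn)$ moves, $\Oh(n\log n)$ expected time, and an expected number of at most
\[
\log n!+\Oh\Bigl(\frac{n\log M}M\Bigr)+o(n)
\]
comparisons. The hidden constants and the $o(n)$-term do not depend on $M$.
\end{theorem}

\subsection{Using more memory}

It is known that polynomial memory allows multiway merging in a constant number of passes (see \cite{FG05}). Inside QuickXsort this loses only $o(n)$ comparisons. In each round, partition the $N$ elements around the median of a sorted random sample of size $\ceil{N/\log^2n}$, and abort if a side has more than $N/2+N/\log^2n$ elements. Sort the smaller side by Lemma~\ref{lem:small} with $a=\ceil{(\log n)/M}$, using the larger side as the buffer. Then continue with the $N'$ elements of the larger side. A round costs $(N-N')\log(N/\ee)+N'+o(N)$ comparisons, so \eqref{eq:round} applies again and yields:

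\begin{theorem}\label{thm:memory}
For every constant $M\geq1$, any $n$ distinct elements can be sorted by a randomized algorithm with $\Oh(n^{1/M})$ extra words, $\Oh(Mn)$ moves and $\log n!+o(n)$ expected comparisons.
\end{theorem}

\subsection{Summary of the trade-off}

Let $\varepsilon(M)$ be the infimum of all $\varepsilon$ such that some randomized in-place algorithm makes at most $Mn$ moves and $\log n!+\varepsilon n$ comparisons on average, for all large $n$. Here ``in place'' may mean any memory bound between $\Oh(1)$ words and $n^{o(1)}$. Theorems~\ref{thm:lower} and~\ref{thm:upper} give the following corollary. Table~\ref{tab:summary} compares it with earlier results.

\begin{corollary}
As $M\to\infty$, we have $\varepsilon(M)=\Omega(M^{-5})$ and $\varepsilon(M)=\Oh(M^{-1}\log M)$. Moreover, given a bound $M(n)\geq1$, in-place sorting with at most $nM(n)$ moves and $\log n!+o(n)$ comparisons on average is possible if and only if $M(n)\to\infty$.
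\end{corollary}

\begin{table}[hbt]
\begin{center}
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Source & Comparisons & Moves & Guarantee\\
\hline
\cite{Rei92} & $n\log n-1.3n+\Oh(\log n)$ & $\Oh(n\log n)$ & worst case\\
\cite{EW19} & $n\log n+1.59n+o(n)$ & $\Oh(n\log n)$ & worst case\\
\cite{FG05} & $2n\log n+o(n\log n)$ & $\Oh(n)$ & worst case\\
\cite{GG11} & $n\log n+\Oh(n\log\log n)$ & $\Oh(n)$ & worst case\\
\cite{XC26} & $n\log n+\Oh(n\log^{(t)}n)$ & $\Oh(tn)$ & worst case\\
\cite{XC26} & $n\log n+\Oh(n)$ & $\Oh(n)$ & high probability\\
\hline
Theorem~\ref{thm:upper} & $\log n!+\Oh(n\log M/M)+o(n)$ & $\Oh(Mn)$ & expected\\
Theorem~\ref{thm:lower} & at least $\log n!+\Omega(n/M^5)$ & at most $Mn$ & lower bound, average\\
\hline
\end{tabular}}
\end{center}
\vspace{-3mm}
\caption{\small Bounds for in-place sorting.}\label{tab:summary}
\end{table}

\section{Conclusion}

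An in-place sorting algorithm with a linear number of moves must waste a linear number of comparisons. The waste can be made arbitrarily small, and its size is polynomially related to the number of moves per element. Several questions remain open:
\begin{itemize}
\item What is the true order of $\varepsilon(M)$? We have not optimized the exponent $5$, and the constant in Theorem~\ref{thm:lower} is far too small to matter in practice.
\item Our algorithms are randomized. Can a deterministic in-place algorithm achieve $n\log n+\Oh(n)$ comparisons and $\Oh(n)$ moves in the worst case, or does the worst case obey a stronger lower bound?
\item Theorem~\ref{thm:upper} assumes distinct elements. It would be interesting to have a stable version, and to know whether stability changes the trade-off.
\item Do similar trade-offs hold for merging or for sorting multisets in place?
\end{itemize}

\end{document}
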